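# Arc-analytic and curve-rational functions over Henselian valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a Henselian valued field of characteristic zero, of arbitrary rank and residue characteristic. We determine when the Bierstone–Milman theorem on arc-analytic functions holds over $K$. Definable functions that are Nash along arcs all become Nash after finitely many smooth blow-ups if and only if, for each $n$, the multiples of $n$ have bounded gaps in the value group. With no condition on the value group, we prove that definable arc-symmetric sets are the zero sets of such functions, and that such functions extend from these sets to the ambient space. Finally, we show that the Kollár–Kucharz–Kurdyka theorem on curve-rational functions holds over $K$ if and only if $K$ is uncountable.

## 1. Introduction

Fix a field $K$ of characteristic zero with a non-trivial Henselian valuation $v$ and value group $\Gamma$. We assume nothing about the rank, the residue field or the ramification. Thus $K$ may be a $p$-adic field, $\mathbb C_p$, or a field of Laurent, Puiseux or Hahn series. For a $K$-variety $X$, the set $X(K)$ carries the valuation topology. *Definable* means definable with parameters in the language of valued fields.

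A function on an open subset of $X(K)$, with $X$ smooth, is *Nash* if near each point it is given by an algebraic power series in local coordinates. An *arc* is a Nash germ $\gamma:(K,0)\to X(K)$, and $\gamma(0)$ is its *centre*. A function $f$ on a set $E\subset X(K)$ is *arc-Nash* if $f\circ\gamma$ is a Nash germ for every arc $\gamma$ in $E$.

A function $f$ on an open set is *blow-Nash* if $f\circ\sigma$ is Nash for some finite composite $\sigma:X'\to X$ of blow-ups with smooth centres. Arcs lift through such blow-ups, even when they lie in a centre. Hence blow-Nash functions are arc-Nash. Our main result concerns the converse.

**Theorem 1.1.** *The following conditions are equivalent.*

* **(S)** *For every integer $n\ge1$ there is a $\beta\ge0$ in $\Gamma$ such that every interval $[\alpha,\alpha+\beta]$ meets $n\Gamma$.*
* **(B)** *For every smooth $K$-variety $X$, every definable arc-Nash function on an open subset of $X(K)$ is blow-Nash.*
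* **(B₂)** *Every definable arc-Nash function on $K^2$ is blow-Nash.*

**Remark 1.2.** Condition (S) holds whenever $\Gamma$ has a non-zero ordered quotient which is archimedean or divisible. In particular, it holds for all valuations of finite rank. It fails for $\Gamma=\mathbb Z[T]$, ordered by the sign of the leading coefficient.

Over the reals, arc-analytic functions were introduced by Kurdyka [14], and the counterpart of (B) is a theorem of Bierstone–Milman [4]; see also Parusiński [18]. As far as we know, the question had not been answered over non-Archimedean fields, including $\mathbb Q_p$. There a definable function may follow different algebraic branches on different open and closed pieces, and connectedness is not available to compare them.

A set $E\subset K^n$ is *arc-symmetric* if the following holds for every arc $\gamma$: whenever $\gamma(t)\in E$ for arbitrarily small $t\ne0$, the whole germ $\gamma$ lies in $E$. Zero sets of arc-Nash functions have this property. Kurdyka conjectured the converse for real semialgebraic sets. Adamus–Seyedinejad proved that conjecture and an extension theorem [1, 2]. Both statements hold over $K$, whatever $\Gamma$ is.

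**Theorem 1.3.** *Let $E\subset K^n$ be definable and arc-symmetric. Then $E$ is the zero set of a definable arc-Nash function on $K^n$. Every definable arc-Nash function on $E$ extends to a definable arc-Nash function on $K^n$.*

The last theorem involves no definability assumption. Let $X$ be any $K$-variety and $f:X(K)\to K$ a function.

* We call $f$ *rational* on an irreducible subvariety if it agrees with a regular function at the $K$-points of a dense open subset of that subvariety.
* Following [13], we call $f$ *hereditarily rational* if it is continuous and is rational on every irreducible subvariety.
* We call $f$ *curve-rational* if its restriction to every irreducible curve is continuous and rational.

Kollár–Kucharz–Kurdyka [12] proved that the last two notions coincide over $\mathbb R$. Hereditarily rational functions over $p$-adic and Henselian fields were studied in [13, 15, 16].

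**Theorem 1.4.** *If $K$ is uncountable, then every curve-rational function on a $K$-variety is hereditarily rational. If $K$ is countable, this fails on $K^2$.*

The proof of Theorem 1.1 combines resolution of singularities with the Ax–Kochen–Ershov principle and the quantifier elimination of Pas [20]. Under (S), the field $K$ is an elementary substructure of the field of algebraic Puiseux series over $K$. We eliminate quantifiers in that larger field with respect to its $t$-adic valuation, whose residue characteristic is zero. This is why the residue characteristic of $v$ plays no role. As in the real case [4, 18], the Abhyankar–Jung theorem then reduces the problem to fractional power series.

Section 2 recalls the basic facts about Nash germs, and Section 3 proves the transfer principle. In Section 4 we describe an arbitrary definable function near a normal crossing divisor. Theorem 1.1 is proved in Sections 5 and 6. Theorems 1.3 and 1.4 are proved in Sections 7 and 8.

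We record two consequences.

**Corollary 1.5.** *Assume* (S). *A definable arc-Nash function $f$ on an open subset of a smooth variety is continuous. It is Nash outside a subvariety of codimension at least two.*

*Proof.* If $f$ were discontinuous at $a$, some set $\{x:v(f(x)-f(a))\le\beta\}$ would accumulate at $a$. Corollary 3.4 would then give an arc along which $f$ is discontinuous. The second assertion follows from Theorem 1.1, because $\sigma$ is an isomorphism over the complement of a subvariety of codimension at least two. ∎

**Corollary 1.6.** *Assume* (S). *Definable arc-symmetric subsets of $K^n$ are closed, and definable arc-Nash functions on them are continuous.*

*Proof.* Combine Theorem 1.3 with Corollary 1.5. ∎

## 2. Nash germs

Since $K$ is Henselian, an étale morphism induces a local homeomorphism on $K$-points [10, Proposition 3.1.4]. Consequently, if $X$ is smooth and irreducible, every non-empty open subset of $X(K)$ is Zariski dense in $X$.

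A function $f$ is Nash at $a\in X(K)$ if there are an étale morphism $e:Y\to X$, a point $b\in Y(K)$ over $a$ and a regular function $g$ on $Y$ such that $f\circ e=g$ near $b$. The ring of Nash germs at $a$ is thus the henselization of $\mathcal O_{X,a}$. In local coordinates it is the domain $K[[x]]_{\rm alg}$ of algebraic power series. Every Nash germ has a definable representative.

A non-zero Nash germ in one variable has the form $ct^k(1+\cdots)$. Its valuation equals $v(c)+kv(t)$ for all small $t\ne0$. Hence an inequality between the valuations of two such germs has a constant truth value for small $t\neq0$.

## 3. A transfer principle and curve selection

We use the following classical theorem; see [7, 20].

**Theorem 3.1** (Ax–Kochen–Ershov, Pas). *Consider Henselian valued fields of residue characteristic zero, with sorts for the value group and the residue field. The residue field may carry arbitrary additional structure.*

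1. *An extension is elementary if the induced extensions of value groups and of residue structures are elementary.*
2. *In the presence of an angular component map, quantifiers over the valued field can be eliminated.*

Let
$$P=\bigcup_{N\ge1}\operatorname{Frac}K[[t^{1/N}]]_{\rm alg}.$$
For $x\in P$, write $\operatorname{ord}x$ for its order in $t$ and $\operatorname{ac}x$ for its leading coefficient, with $\operatorname{ac}0=0$. The valuation $\operatorname{ord}$ is Henselian, with value group $\mathbb Q$ and residue field $K$. We extend $v$ to $P$ by
$$v(x)=(\operatorname{ord}x,\ v(\operatorname{ac}x))\in\mathbb Q\times\Gamma,$$
where the product is ordered lexicographically.

The next proof uses the standard coarsening of a saturated valuation. Fields admitting such coarsenings with divisible value group are also considered in [3].

**Proposition 3.2.** *If* (S) *holds, then $(K,v)$ is an elementary substructure of $(P,v)$.*

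*Proof.* Let $(K^*,v)$ be an $\aleph_1$-saturated elementary extension of $(K,v)$, with value group $\Gamma^*$. Let $P^*$ be constructed from $K^*$ as $P$ is from $K$. For each $n\geq 1$, choose $\beta_n\in\Gamma$ as in (S).

Let $\Delta$ be the convex subgroup of $\Gamma^*$ generated by all $\beta_n$ and all $v(n)$. It is proper by saturation. The corresponding coarsening $w$ of $v$ is Henselian and has residue characteristic zero. Every interval of length $\beta_n$ in $\Gamma^*$ meets $n\Gamma^*$, so the value group $\Gamma^*/\Delta$ is divisible.

Extend $w$ to $P^*$ by composing with $\operatorname{ord}$. The residue field is unchanged, and we equip it with the valuation induced by $v$. The value group becomes $\mathbb Q\times(\Gamma^*/\Delta)$. An extension of non-trivial divisible ordered abelian groups is elementary. Theorem 3.1 therefore gives $(K^*,v)\prec(P^*,v)$.

Now apply Theorem 3.1 to $\operatorname{ord}$ and the residue structures $(K,v)\prec(K^*,v)$. This gives $(P,v)\prec(P^*,v)$. So $K\subset P$ are both elementary substructures of $P^*$, and the assertion follows. ∎

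From here to the end of Section 5 we assume (S). Definable sets and functions then extend canonically to $P$. For $a\in X(K)$, let $\mu(a)$ be the set of points of $X(P)$ that specialize to $a$ with respect to $\operatorname{ord}$. If $X$ is smooth, local coordinates at $a$ identify $\mu(a)$ with the set of tuples of elements of positive order.

**Lemma 3.3.**

1. *A definable set $A\subset X(K)$ contains a neighbourhood of $a$ if and only if $A(P)\supset\mu(a)$.*
2. *The extension of a Nash germ at $a$ to $\mu(a)$ is given by substitution into its power series.*

*Proof.* Work in an affine chart. A ball about $a$ with radius in $\Gamma$ extends to a set containing $\mu(a)$. Conversely, if the complement of $A$ meets every ball about $a$, the same is true over $P$. The ball of radius $v(t)$ then contains a point of $\mu(a)\setminus A(P)$. This proves (1).

For (2), let $e$, $b$ and $g$ be as in Section 2. The local inverse of $e$ is definable and continuous, so its extension maps $\mu(a)$ into $\mu(b)$. By Hensel's lemma, a point of $\mu(a)$ has exactly one lift to $\mu(b)$. That lift is the one obtained by substitution. ∎

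**Corollary 3.4** (Curve selection). *Let $A\subset X(K)$ be definable and $a\in\overline A\setminus A$. There is an arc $\gamma$ with centre $a$ such that $\gamma(t)\in A$ for arbitrarily small $t\neq0$.*

*Proof.* By Lemma 3.3, there is a point in $A(P)\cap\mu(a)$. It has the form $\gamma(t^{1/N})$ for an arc $\gamma$. The same lemma shows that the complement of $\gamma^{-1}(A)$ contains no neighbourhood of $0$. ∎

## 4. Definable functions near a normal crossing divisor

We first fix a way to evaluate fractional power series. Given $N$, choose once and for all a root $\xi^{1/N}\in\overline K$ of each $\xi\in K^\times$. A non-zero element of $P$ can be written uniquely as $x=\xi t^e(1+\varepsilon)$ with $\operatorname{ord}\varepsilon>0$. Put
$$x^{1/N}=\xi^{1/N}\,t^{e/N}(1+\varepsilon)^{1/N},$$
where the last factor is the binomial series. Set
$$B=\overline K[[x_1^{1/N},\dots,x_n^{1/N}]],\qquad B'=B[1/(x_1\cdots x_n)].$$
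Elements of $B'$ can now be evaluated at tuples of non-zero elements of $P$ of positive order. The values are Puiseux series over $\overline K$.

The following proposition says that, after blowing up, the branch followed by a definable function depends only on the leading coefficients of the coordinates.

**Proposition 4.1.** *Let $X$ be smooth and irreducible of dimension $n$, and let $f$ be a definable function on an open set $U\subset X(K)$. There is a finite composite $\sigma:X'\to X$ of blow-ups with smooth centres with the following property.*

*For each $K$-point $a\in\sigma^{-1}(U)$ there are local coordinates $x_1,\dots,x_n$ at $a$, an integer $N$, a finite set $\mathcal Z\subset B'$ of series algebraic over $K(x)$, and a map $(K^\times)^n\to\mathcal Z$, $\xi\mapsto z_\xi$, such that:*

1. *the difference of two distinct elements of $\mathcal Z$ is a unit of $B'$;*
2. *substituting $x_i^{1/N}=\xi_i^{1/N}s_i$ turns $z_\xi$ into a series in $s$ with coefficients in $K$;*
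3. *$f(\sigma(x))=z_\xi(x)$ for every $x\in\mu(a)$ with $\operatorname{ac}x_i=\xi_i$ for all $i$.*

*Proof.* **Step 1: eliminating quantifiers.** Let $X_0$ be a dense affine open subset of $X$. Regard $P$ as a structure with the valuation $\operatorname{ord}$, the angular component $\operatorname{ac}$ and the residue structure $(K,v)$. The valuation $v$ on $P$ is definable in this structure. Hence so is the graph of $f$ over $X_0(P)$, with parameters from $K$.

Apply Theorem 3.1(2) and quantifier elimination in the ordered group $\mathbb Q$. Since all non-zero parameters have order zero, we obtain a finite set $\mathcal P$ of non-zero polynomials in $K[X_0][Z]$ with the following property:

> $(*)$ Whether $(y,z)\in X_0(P)\times P$ lies in the graph of $f$ depends only on the elements $\operatorname{ac}p(y,z)$ and on the inequalities among the values $\operatorname{ord}p(y,z)$, for $p\in\mathcal P$.

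Some $p\in\mathcal P$ vanishes at each point $(y,z)$ of the graph. Otherwise the data in $(*)$ would be unchanged when a high power of $t$ is added to $z$, and $f$ would have two values at $y$.

**Step 2: blowing up.** Let $F$ be a splitting field of $\mathcal P$ over $K(X)$, and let $\mathcal Z\subset F$ be the set of all roots. Let $\mathcal G$ consist of those elements
$$z,\qquad z-z',\qquad p(z),\qquad p(z)/p'(z)\qquad(z,z'\in\mathcal Z,\ p,p'\in\mathcal P)$$
which are defined and non-zero. This finite set is Galois stable. So the coefficients of $\prod_{g\in\mathcal G}(T-g)$ define a rational map $c$ from $X$ to a projective space.

Shrink $X_0$ so that the leading coefficients of the polynomials in $\mathcal P$ are units, the normalization of $X_0$ in $F$ is étale over $X_0$, and all $g\in\mathcal G$ are units on that normalization. By Hironaka's principalization theorem [11], there is a composite $\sigma:X'\to X$ of blow-ups with smooth centres such that:

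* $\sigma$ is an isomorphism over $X_0$;
* $c\circ\sigma$ is a morphism;
* $D=\sigma^{-1}(X\setminus X_0)$ is a simple normal crossing divisor.

Given $a$, choose coordinates with $D\subset\{x_1\cdots x_n=0\}$ near $a$. By the Abhyankar–Jung theorem (see [19]), a finite cover unramified off this divisor splits over $\operatorname{Frac}B$ for some $N$. Thus $F$ embeds into $\operatorname{Frac}B$ over $K(X)$. Every $g\in\mathcal G$ becomes a unit of the normal ring $B'$. This proves (1), and shows that
$$g=x^{\alpha}u,\qquad \alpha\in\tfrac1N\mathbb Z^n,\quad u\in B^\times .$$

We claim that the entries of $\alpha$ are all non-negative or all non-positive. Write $g=g^+/g^-$ with $g^\pm\in B$ coprime. The polynomial $\prod_g(g^-T-g^+)$ is primitive by Gauss's lemma. Since $c\circ\sigma$ is a morphism, it is proportional to a polynomial over $B$ with a unit coefficient. The factor of proportionality is therefore a unit, so the product is non-zero modulo the maximal ideal of $B$. Hence $g^+$ or $g^-$ is a unit for each $g$, as claimed.

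It follows that, for $x\in\mu(a)$ with $\operatorname{ac}x=\xi\in(K^\times)^n$, the sign of $\operatorname{ord}g(x)$ does not depend on $x$. The leading coefficient of $g(x)$ is $\xi^\alpha u(0)$, which depends only on $\xi$.

**Step 3: selecting the branch.** Fix $\xi$ and one point $x\in\mu(a)$ with $\operatorname{ac}x=\xi$. Then $\sigma(x)\in U(P)\cap X_0(P)$. By Step 1 and (1), we have $f(\sigma(x))=z(x)$ for a unique $z\in\mathcal Z$. Call this root $z_\xi$.

After the substitution in (2), the elements of $\mathcal Z$ are the roots of a polynomial over $K[[s]][1/(s_1\cdots s_n)]$. So $\operatorname{Gal}(\overline K/K)$ permutes them. The point $s$ corresponding to $x$ has coordinates in $P$, and $z_\xi(x)\in P$. Every conjugate of $z_\xi$ thus takes the same value at $s$, and by (1) it equals $z_\xi$. This proves (2).

Let $x'\in\mu(a)$ be another point with $\operatorname{ac}x'=\xi$. By (2), $z_\xi(x')\in P$. By Step 2, the data in $(*)$ are the same at $(\sigma(x),z_\xi(x))$ and at $(\sigma(x'),z_\xi(x'))$. The second point therefore lies in the graph too, which proves (3). ∎

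## 5. Proof of the blow-Nash theorem

We show that (S) implies (B). We may assume that $X$ is irreducible. Let $f$ be definable and arc-Nash, take $\sigma$ from Proposition 4.1, and put $h=f\circ\sigma$. Then $h$ is arc-Nash. Fix a point $a$ of its domain and keep the notation of the proposition.

For $\xi\in(K^\times)^n$ and $e\in\mathbb Z_{>0}^n$, consider the arc
$$\gamma(t)=(\xi_1t^{e_1},\dots,\xi_nt^{e_n}).$$
Let $g\in K[[t]]_{\rm alg}$ be the series of $h\circ\gamma$. By Lemma 3.3,
$$h(\gamma(\lambda t))=g(\lambda t)\quad\text{in }P,\qquad\text{for all }\lambda\in K^\times. \tag{5.1}$$

**Each $z_\xi$ is a power series.** Write $z_\xi=\sum c_\beta x^\beta$. The exponents lie in $\frac1N\mathbb Z^n$ and are bounded below. Equation (5.1) with $\lambda=1$ gives
$$\sum c_\beta\,\xi^\beta\,t^{\langle e,\beta\rangle}=g(t)\in K[[t]]. \tag{5.2}$$

Suppose that $c_\beta\ne0$ for some $\beta\notin\mathbb N^n$. Choose $\omega\in\mathbb R_{>0}^n$ with entries linearly independent over $\mathbb Q$. If $\beta$ has a negative entry, arrange also that $\langle\omega,\beta\rangle<0$.

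For weights in a compact neighbourhood of $\omega$ in $\mathbb R^n_{>0}$, only finitely many exponents of $z_\xi$ can have the same weight as $\beta$. Hence there is an open cone around $\omega$ on which no other exponent has the same weight as $\beta$. This cone contains integer vectors in every residue class modulo $N$.

We can therefore pick an integer vector $e$ in the cone for which $\langle e,\beta\rangle$ is negative or is not an integer. The corresponding term of (5.2) does not cancel, which is a contradiction. So all exponents lie in $\mathbb N^n$. Together with Proposition 4.1(2), this gives $z_\xi\in K[[x]]_{\rm alg}$.

**The series $z_\xi$ does not depend on $\xi$.** The point $\gamma(\lambda t)$ has leading coefficients $\xi\lambda^e=(\xi_i\lambda^{e_i})_i$. Substituting $\lambda t$ for $t$ in (5.2) and using (5.1), we get
$$z_\xi(\gamma(\lambda t))=g(\lambda t)=h(\gamma(\lambda t))=z_{\xi\lambda^e}(\gamma(\lambda t)).$$
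Proposition 4.1(1) yields $z_\xi=z_{\xi\lambda^e}$. The elements $\lambda^e$, with $\lambda\in K^\times$ and $e\in\mathbb Z^n_{>0}$, generate the group $(K^\times)^n$. So all $z_\xi$ equal a single Nash germ $z$.

**Conclusion.** We have shown that $h=z$ on $\mu(a)$ off the coordinate hyperplanes. By Lemma 3.3, the same holds in an open neighbourhood of $a$ in $X'(K)$. Each point of this neighbourhood is the centre of an arc contained in none of the hyperplanes. Both $h$ and $z$ are continuous along that arc, so they agree at its centre. Thus $h$ is Nash at $a$. ∎

## 6. Necessity of the condition on the value group

Clearly (B) implies (B₂). To finish the proof of Theorem 1.1, we assume that (S) fails for some $n$ and construct a counterexample to (B₂).

We use a family of convex subgroups familiar from quantifier elimination for ordered abelian groups; compare [5]. For $\alpha\in\Gamma\setminus n\Gamma$, put
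$$H_\alpha=\{\beta\in\Gamma:\ [\alpha,\alpha+n|\beta|]\cap n\Gamma=\emptyset\}.$$
An element of $n\Gamma$ whose distance from $\alpha$ is at most a multiple of $|\beta|$ can be moved into $[\alpha,\alpha+n|\beta|]$ by adding a multiple of $n\beta$. Hence $\beta\in H_\alpha$ if and only if $\alpha\notin n\Gamma+\langle\beta\rangle$, where $\langle\beta\rangle$ is the convex subgroup generated by $\beta$. So $H_\alpha$ is a proper convex subgroup. Since (S) fails for $n$, these subgroups cover $\Gamma$.

Write $\beta\ll\beta'$ if there is an $\alpha$ with $\beta\in H_\alpha$ and $\beta'>H_\alpha$. This relation is definable and has two properties:

* for each $\beta$, we have $\beta\ll\beta'$ for all sufficiently large $\beta'$;
* if $\beta\ll\beta'$, then $m|\beta|<\beta'$ for all $m\in\mathbb N$.

Put
$$A=\{(x,y)\in K^2:\ x\ne0,\ \text{and either } y=0 \text{ or } v(x)\ll v(y)\}.$$
Define $f(x,y)=y$ on $A$ and $f(x,y)=0$ elsewhere.

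**The function $f$ is arc-Nash.** By the two properties, $A$ is open and closed in $K^2\setminus\{0\}$. So $f$ is Nash off the origin. Let $(x(t),y(t))$ be an arc centred at the origin. If one coordinate vanishes identically, then $f$ vanishes along the arc. Otherwise there is an $m$ with $v(y(t))\le m\,v(x(t))$ for small $t\ne0$. The arc then avoids $A$, and again $f$ vanishes along it.

**The function $f$ is not blow-Nash.** Suppose that $f\circ\sigma$ is Nash for a composite $\sigma$ of blow-ups of the plane with smooth centres. Let $b$ be the point over the origin on the strict transform of the $x$-axis. We have $f(f-y)=0$, and Nash germs at $b$ form a domain. So near $b$, either $f\circ\sigma=0$ or $f\circ\sigma=y\circ\sigma$.

The first case is impossible, because $A$ is a neighbourhood of the punctured $x$-axis. The second is impossible too: along an arc with centre $b$ on which $(xy)\circ\sigma$ does not vanish identically, $f\circ\sigma$ is zero and $y\circ\sigma$ is not. This completes the proof of Theorem 1.1. ∎

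**Remark 6.1.** The set $A\cap\{y\ne0\}$ accumulates at the origin, and every arc centred there avoids it. Thus (S) is also equivalent to curve selection in the form of Corollary 3.4. In particular, the curve selection stated for arbitrary value groups in [16, Proposition 10.2] requires this hypothesis.

## 7. Arc-symmetric sets and extension of functions

From now on $\Gamma$ is arbitrary. In this section we write the valuation multiplicatively and use the maximum norm on $K^n$. The retraction below is obtained by Tougeron's form of the implicit function theorem [21].

**Lemma 7.1.** *Let $Z\subset\mathbb A^n$ be a closed subvariety of dimension $d$, and let $Z_1\subset Z$ be closed of smaller dimension. There are*

* *a closed subvariety $S\subset\mathbb A^n$ containing $Z_1$, with $\dim(Z\cap S)<d$,*
* *a definable set $V$ which is open and closed in $K^n\setminus S$ and contains $Z(K)\setminus S$, and*
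* *a definable Nash retraction $r:V\to Z(K)\setminus S$,*

*with the following property. If $\gamma$ is an arc centred in $S$, then either $\gamma$ avoids $V$, or $\gamma(t)\in V$ for all small $t\neq0$ and $r\circ\gamma$ extends to an arc with the same centre.*

*Proof.* If $d=n$, take $S=Z_1$, $V=K^n\setminus S$ and $r=\mathrm{id}$. Assume $d<n$.

Choose a tuple $p=(p_1,\dots,p_{n-d})$ in the ideal $I(Z)$ which generates it at the generic point of each $d$-dimensional component. After a linear change of coordinates, the Jacobian matrix $J$ of $p$ with respect to the last $n-d$ variables is invertible at those generic points. Choose a polynomial $q$ which vanishes on $Z_1$, vanishes identically on no $d$-dimensional component, and satisfies $qI(Z)\subset(p)$. We may assume that $p$ and $q$ have coefficients in the valuation ring. Put
$$\delta=q\det J,\qquad M=q\operatorname{adj}J,\qquad S=\{\delta=0\}.$$

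Identify $K^{n-d}$ with the span of the last coordinate vectors. For $w\in K^{n-d}$, Taylor's formula gives
$$M(x)\,p(x+\delta(x)w)=M(x)p(x)+\delta(x)^2\bigl(w+Q(x,w)\bigr),$$
$$\delta(x+\delta(x)w)=\delta(x)\bigl(1+L(x,w)\bigr).$$
Here $Q$ and $L$ are polynomial with integral coefficients, the components of $Q$ lie in $(w)^2$, and $L\in(w)$. Let $m$ bound their degrees in $x$. The set
$$\Omega=\{(x,c)\in K^n\times K^{n-d}:\ \|c\|\cdot\max(1,\|x\|)^m<1\}$$
is open and closed.

For $(x,c)\in\Omega$, the equation $w+Q(x,w)+c=0$ has a unique solution $w=w(x,c)$ with $(x,w)\in\Omega$. To see this, choose $\lambda$ with $|\lambda|=\max(1,\|x\|)^m$ and apply Hensel's lemma to the unknown $\lambda w$. The Jacobian of the equation is invertible at the solution, so $w(x,c)$ is a definable Nash map. Moreover, $|L(x,w)|<1$.

For $x\notin S$, put $c(x)=M(x)p(x)/\delta(x)^2$. Define
$$V=\{x\in K^n\setminus S:(x,c(x))\in\Omega\},\qquad r(x)=x+\delta(x)\,w(x,c(x)).$$
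Then $p(r(x))=0$ and $\delta(r(x))\ne0$, so $r(x)\in Z(K)\setminus S$. On $Z(K)\setminus S$ we have $c=0$, so $r$ is the identity there.

Let $\gamma$ be an arc centred in $S$. If $\gamma$ lies in $S$, or if $c\circ\gamma$ has a pole, then $\gamma$ avoids $V$. Otherwise $(\gamma,c\circ\gamma)$ is an arc, and it lies either inside $\Omega$ or outside it. If it lies inside, the formula for $r$ shows that $r\circ\gamma$ is an arc. Its centre is $\gamma(0)$, since $\delta(\gamma(0))=0$. ∎

*Proof of Theorem 1.3.* We use induction on the dimension $d$ of the Zariski closure $Z$ of $E$. The case $E=\emptyset$ is trivial.

Over Henselian fields of characteristic zero, the frontier $\overline A\setminus A$ of a non-empty definable set has smaller Zariski dimension than $A$, by van den Dries [6]. Applying this to $E$ and to $Z(K)\setminus E$, we see that the boundary of $E$ in $Z(K)$ lies in a subvariety $Z_1\subset Z$ of dimension less than $d$.

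Take $S$, $V$ and $r$ from Lemma 7.1, and put
$$E_1=E\cap S,\qquad W=r^{-1}(E).$$
The set $E_1$ is arc-symmetric, and the induction hypothesis applies to it. The set $W$ is open and closed in $K^n\setminus S$, and $W\cap Z(K)=E\setminus S$. Applying the arc-symmetry of $E$ to $r\circ\gamma$, we obtain the following alternative:

> $(**)$ An arc $\gamma$ centred in $S$ either avoids $W$, or satisfies $\gamma(t)\in W$ for all small $t\ne0$. In the second case $r\circ\gamma$ is an arc in $E$, and its centre $\gamma(0)$ lies in $E_1$.

*Extension.* Let $f$ be a definable arc-Nash function on $E$. Subtracting an extension of $f|_{E_1}$, we may assume that $f=0$ on $E_1$. Put $F=f\circ r$ on $W$ and $F=0$ elsewhere. Then $F$ is definable and extends $f$. It is Nash along arcs centred off $S$, because $W$ is open and closed there. It is Nash along arcs centred in $S$ by $(**)$.

*Zero set.* Let $g_1,\dots,g_k$ generate $I(Z)$. Put $h_Z(x)=g_i(x)$, where $i$ is the first index for which $|g_i(x)|$ is maximal. The zero set of $h_Z$ is $Z(K)$. The index $i$ is locally constant off $Z(K)$, and along any arc it is constant for small $t\ne0$. Since all $g_i$ vanish on $Z(K)$, the function $h_Z$ is arc-Nash.

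By induction, there is a definable arc-Nash function $h_1$ with zero set $E_1$. Put $h=h_Z$ on $W$ and $h=h_1$ elsewhere. The zero set of $h$ is $(E\setminus S)\cup E_1=E$. Both $h_Z$ and $h_1$ vanish on $E_1$, so $(**)$ shows as before that $h$ is arc-Nash. ∎

## 8. Curve-rational functions

We prove Theorem 1.4 in three steps. The role of uncountability, and the construction in the last step, go back to the study of separately polynomial functions; see Palais [17].

**Proposition 8.1.** *If $K$ is uncountable, a curve-rational function $f$ is rational on every irreducible subvariety.*

*Proof.* We use induction on the dimension $n$ of the subvariety. The case $n\le1$ holds by assumption, so let $n\ge2$. Passing to a dense open subset, we may assume that the subvariety is a smooth affine variety $X$. If $X(K)=\emptyset$, there is nothing to prove. Otherwise $X$ is geometrically irreducible.

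By Bertini's theorem, after shrinking $X$ there is an étale map $\pi=(\pi',\pi_n):X\to\mathbb A^{n-1}\times\mathbb A^1$ such that $\pi'$ and $\pi_n$ have geometrically irreducible generic fibres. After a translation, $\pi(X(K))$ contains $I^n$ for some non-zero proper ideal $I$ of the valuation ring.

Choose a countable subfield $k$, algebraically closed in $K$, over which $X$ and $\pi$ are defined and for which $k\cap I$ is infinite. By the induction hypothesis and a countable chain of enlargements, we may also assume:

> $(\dagger)$ For every irreducible hypersurface $H\subset X$ defined over $k$, there is an $r_H\in k(H)$ such that $f=r_H$ at all points of $H(K)$ which are generic over $k$.

Since $I$ is uncountable, there are tuples $u\in I^{n-1}$ algebraically independent over $k$. Fix one and put $l=k(u)$. The fibre $C$ of $\pi'$ over $u$ is a smooth geometrically irreducible curve over $l$, with $l(C)\cong k(X)$. There is a $g\in K(C)$ which agrees with $f$ at all but finitely many points of $C(K)$. We claim that $g\in l(C)$.

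For $c\in l\cap I$, choose $p_c\in C(K)$ with $\pi_n(p_c)=c$. This point is algebraic over $l$, so it is generic over $k$ on a hypersurface of $X$. By $(\dagger)$,
$$g(p_c)\in l(p_c)\qquad\text{for all but finitely many }c. \tag{8.1}$$
Thus $g$ takes algebraic values at infinitely many algebraic points. It is therefore defined over a finite Galois extension $l'$ of $l$.

We use Hilbert's irreducibility theorem in the following form [9, §13.2]. If $l_0$ is an infinite field of characteristic zero, every Hilbert subset of $l_0(u_1)$ contains $\alpha+\beta u_1$ for all $(\alpha,\beta)$ in a non-empty Zariski open subset of $l_0^2$.

Taking $\alpha,\beta\in k\cap I$, we find infinitely many $c\in l\cap I$ for which the fibre of $C$ over $c$ is irreducible over $l'$. For such $c$, the fields $l(p_c)$ and $l'$ are linearly disjoint over $l$. Each $\tau\in\operatorname{Gal}(l'/l)$ then extends to an automorphism fixing $l(p_c)$. By (8.1), $g^\tau(p_c)=g(p_c)$ for infinitely many $c$. Hence $g^\tau=g$, which proves the claim.

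We may thus regard $g$ as an element of $k(X)$. For all but finitely many $c\in k\cap I$, the hypersurface $H_c=\{\pi_n=c\}$ is irreducible, $p_c$ is generic on it, and $g|_{H_c}=r_{H_c}$. These restrictions determine $g$. So $g$ does not depend on $u$.

Let $X^0$ be the open set on which $g$ is regular. By continuity along the curves $C$, we have $f(x)=g(x)$ for every $x\in X^0(K)$ such that $\pi'(x)$ lies in $I^{n-1}$ and is algebraically independent over $k$. Call such points *good*, and fix one of them, $x$.

Let $y\in X^0(K)$ be arbitrary. By Bertini's theorem, there is an irreducible curve through $x$ and $y$ which is smooth at both points. It has uncountably many $K$-points near $x$. All but countably many of them are good, because a non-zero polynomial in $\pi'$ over $k$ does not vanish at $x$ and so has finitely many zeros on the curve.

The rational function given by $f$ on this curve is therefore the restriction of $g$. Continuity along the curve gives $f(y)=g(y)$. ∎

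**Proposition 8.2.** *A curve-rational function $f$ which is rational on every irreducible subvariety is continuous.*

*Proof.* By Noetherian induction, the variety is a finite union of smooth irreducible locally closed strata on which $f$ is given by regular functions. Suppose that $f$ is discontinuous at $a$. Then there are a stratum $Z^0$, with regular function $g$, and a $\beta\in\Gamma$ such that the points $x\in Z^0(K)$ with
$$v(g(x)-f(a))\le\beta \tag{8.2}$$
accumulate at $a$. Let $Z'$ be a resolution of singularities of the closure of $Z^0$ which is an isomorphism over $Z^0$ and on which $g$ extends to a morphism to $\mathbb P^1$.

We claim that there is a point $b\in Z'(K)$ over $a$ with $g(b)\neq f(a)$. This is a closedness statement of the kind introduced in [15, 16]. We prove the case we need directly.

Take an elementary extension $K^*$ and a point $x\in Z^0(K^*)$ which satisfies (8.2) and lies in every ball about $a$ with radius in $\Gamma$. Let $O\subset K^*$ be the ring of elements whose valuation is bounded below by an element of $\Gamma$. It is a Henselian valuation ring containing $K$. Since the characteristic is zero, a maximal subfield $K_1$ of $O$ containing $K$ maps isomorphically onto the residue field.

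The point $x$ specializes to $a$, so by properness it extends to an $O$-point of $Z'$. Its reduction is a point $b_1\in Z'(K_1)\subset Z'(K^*)$ over $a$. By (8.2), $g(b_1)\ne f(a)$. The claim follows because $K\prec K^*$.

Choose an irreducible curve in $Z'$ which passes through $b$, is smooth there, and meets $Z^0$. As its $K$-points in $Z^0$ tend to $b$, their images tend to $a$, while the values of $f$ tend to $g(b)$ in $\mathbb P^1(K)$. So $f$ is discontinuous on the image curve, a contradiction. ∎

These two propositions prove Theorem 1.4 for uncountable $K$. It remains to treat countable fields.

**Proposition 8.3.** *If $K$ is countable, there is a curve-rational function on $K^2$ which is not hereditarily rational.*

*Proof.* Enumerate the irreducible plane curves with infinitely many $K$-points as $\{p_1=0\},\{p_2=0\},\dots$, with each $p_j$ irreducible. For a sequence $c=(c_j)$ of zeros and ones, put
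$$f_c=\sum_{j\ge1}c_j\,p_1\cdots p_j .$$
Every point lies on a line, so the sum is finite at each point. On each of the listed curves, $f_c$ is a polynomial. On a curve with finitely many $K$-points there is nothing to check. Thus $f_c$ is curve-rational.

If $c$ and $c'$ first differ at the index $j$, then $f_c-f_{c'}=\pm p_1\cdots p_j$ on $\{p_{j+1}=0\}$. This does not vanish at all $K$-points of that curve. So the functions $f_c$ are pairwise distinct, and there are uncountably many of them.

A hereditarily rational function is determined by a finite stratification and finitely many regular functions. Since $K$ is countable, there are only countably many such functions. ∎
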